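\documentclass[a4paper,11pt,DIV=11,headings=small,abstract=true]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\drm}{\,\mathrm{d}}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Wiener lemma and a sharp cost condition for observability in $L_p$-spaces}
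\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(S_t)_{t>0}$ be a semigroup acting on the $L_p$-spaces over a metric measure space of polynomial growth, and let $C$ be an observation operator. Suppose that $S_t$ and $CS_t$ have kernels with integrable polynomial decay. We prove that final state observability does not depend on $p$. More precisely, if it holds for one $p<\infty$ and all small times $T$ with a cost $K(T)$ such that
\[
 \int_0^1\log\log K(T)\drm T<\infty ,
\]
then it holds pointwise, and hence in $L_q$ for all $q\in[1,\infty]$. The integral condition is sharp, already for self-adjoint semigroups. The optimal rate of stabilization is independent of $p$ without any such condition. The results apply to heat equations on arbitrary open sets with arbitrary observation sets. In particular, thickness characterizes observability in $L_p(\R^d)$, $1\le p<\infty$, for Schr\"odinger operators with Lipschitz coefficients and for their fractional powers of exponent larger than $1/2$. Finally, we construct a single linear null-control operator which works in all these spaces.
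\end{abstract}

\section{Introduction}
Let $-A$ generate a semigroup $(S_t)$ on a Banach space $X$, and let $C$ be an observation operator with values in a Banach space $Y$. The system
\begin{equation}\label{eq:system}
 \dot x(t)=-Ax(t),\qquad y(t)=Cx(t),\qquad t\in(0,T],
\end{equation}
satisfies a final state observability estimate with cost $C_{\mathrm{obs}}$ if every solution obeys $\norm{x(T)}_X\le C_{\mathrm{obs}}\norm{y}_{L_r((0,T);Y)}$. In most applications $X$ and $Y$ are members of a scale of $L_p$-spaces, on all of which the system makes sense. The subject of this paper is whether the choice of $p$ matters.

For $p=2$ the theory of parabolic equations is highly developed. It starts with \cite{LR95,FI96} on bounded domains. On $\R^d$, the free heat equation is observable from a set $E$ exactly when $E$ is thick \cite{EV18,WWZZ19}. Thick sets also suffice for Lipschitz coefficients and bounded potentials \cite{BM21,LM24} and for the Landau operator \cite{OT26}. For time-dependent potentials see \cite{DWZ20,WZ26}. The usual cost in this theory is $\exp(O(T^{-\beta}))$ as $T\to0$, with $\beta=1$ for the heat equation.

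The systematic study of the case $p\ne2$ was begun by Gallaun, Seifert and Tautenhahn \cite{GST20}. They showed that in any Banach space an uncertainty relation and a dissipation estimate imply observability. They deduced that thickness is the sharp condition in $L_p(\R^d)$, $1<p<\infty$, for homogeneous strongly elliptic operators with constant coefficients. Later work covers the endpoint exponents \cite{BGST23}, time-dependent symbols \cite{BGaST23}, subordination \cite{GMS22} and vector-valued functions \cite{BT24}. In these applications the uncertainty relation is verified directly in $L_p$ by a Logvinenko--Sereda theorem, which ties the method to Fourier multipliers. To our knowledge, there has been no general way of passing from an observability estimate in $L_2$ to one in $L_p$ on an unbounded space.

For other properties such principles are classical. The spectrum of a Schr\"odinger operator does not depend on $p$ \cite{HV86}, and this persists for semigroups with Gaussian bounds \cite{Are94,Stu93}. For matrices with off-diagonal decay, invertibility and lower bounds do not depend on $p$ either. These statements are known as noncommutative Wiener lemmas \cite{Jaf90,Sjo95,SS09,Tes10}. Their proofs localize a lower bound $\norm x\le c\norm{Bx}$ and absorb the error in the left-hand side. An observability estimate controls only $S_Tx$, while the localization error is of the size of $x$, so it cannot be absorbed. This obstruction turns out to be real, and we determine when it can be overcome.

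In Section~\ref{sec:abstract} we prove that observability in one $L_p$-space improves itself to a pointwise estimate, provided the cost satisfies Levinson's condition $\int_0^1\log\log K<\infty$. Only upper bounds on kernels are needed. We assume no self-adjointness, translation invariance or uncertainty relation, and $C$ may be unbounded. We also show that the optimal rate of stabilization never depends on $p$. In Section~\ref{sec:sharp} we prove that Levinson's condition is sharp: for every regular cost function violating it, there is a self-adjoint system which is observable with that cost for $p=2$, and in no time for any other $p$. Section~\ref{sec:geometric} contains the consequences for heat equations and thick sets. In Section~\ref{sec:control} we pass to the dual system and construct linear null-controls, whose existence in $L_p$ is an additional hypothesis in \cite[Section~4]{GST20}.

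\section{Pointwise observability and independence of \texorpdfstring{$p$}{p}}\label{sec:abstract}
Let $(Z,\varrho)$ be a separable metric space and let $\mu,\nu$ be Borel measures on $Z$. We assume that there are $c_0,d>0$ with
\begin{equation}\label{eq:growth}
 \mu(B(z,R))+\nu(B(z,R))\le c_0R^d\qquad(z\in Z,\ R\ge1).
\end{equation}
For Banach spaces $F,\tilde F$ and $q\in[1,\infty]$ let $X_q=L_q(\mu;F)$ and $Y_q=L_q(\nu;\tilde F)$. We write $\norm\cdot_q$ for their norms and $\abs\cdot$ for the norms of $F$ and $\tilde F$. The main example is an open set $Z\subset\R^d$ with Lebesgue measure $\mu$, where $\nu$ is the restriction of $\mu$ to the observation set.

Fix $s>d$ and put
\[
 h(z,y)=(1+\varrho(z,y))^{-s},\qquad \cH f(z)=\int h(z,y)f(y)\drm\mu(y).
\]
For an integral operator $Bx(z)=\int k(z,y)x(y)\drm\mu(y)$, with an operator-valued kernel which is measurable in the strong operator sense, we set $\norm B_*=\sup\abs{k}/h$.

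\begin{definition}
Let $K\colon(0,1]\to[\euler,\infty)$ be nonincreasing. The system \eqref{eq:system} is \emph{$K$-localized} if the following holds. The maps $S_t\colon X_q\to X_q$ and $CS_t\colon X_q\to Y_q$, $t>0$, are integral operators whose kernels are independent of $q$ and jointly measurable in $(t,z,y)$. They satisfy $S_tS_\tau=S_{t+\tau}$, $(CS_t)S_\tau=CS_{t+\tau}$ and
\[
 \norm{S_t}_*+\norm{CS_t}_*\le K(t)\qquad(t\in(0,1]).
\]
\end{definition}

For $0<a<b$ we denote the local observation near $z\in Z$ by
\[
 \cO_{a,b}x(z)=\int_a^b\int h(z,y)\,\abs{CS_tx(y)}\drm\nu(y)\drm t .
\]
The next theorem is our main result.

\begin{theorem}\label{thm:main}
Let the system \eqref{eq:system} be $K$-localized, where
\begin{equation}\label{eq:Levinson}
 \int_0^1\log\log K(t)\drm t<\infty .
\end{equation}
Assume that there are $p,r\in[1,\infty)$ such that
\begin{equation}\label{eq:obs}
 \forall T\in(0,1]\ \forall x\in X_p\colon\quad \norm{S_Tx}_p\le K(T)\,\norm{CS_{(\cdot)}x}_{L_r((0,T);Y_p)} .
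\end{equation}
Then there is $c_1$, depending only on $c_0,d,s,p,r$, with the following property. Let $T\in(0,1]$ and choose $L\ge1$ so large that
\begin{equation}\label{eq:L}
 \int_0^1\log_+\Bigl(\frac{\log K(t)}{L}\Bigr)\drm t\le\frac T{c_1}.
\end{equation}
Then every measurable $x$ with $\cH\abs x<\infty$ satisfies
\begin{equation}\label{eq:pointwise}
 \abs{S_Tx(z)}\le\euler^{c_1L}\,\cO_{T/2,T}\,x(z)\qquad\text{for $\mu$-almost all $z$.}
\end{equation}
Moreover, for all $q,\tilde r\in[1,\infty]$ and $x\in X_q$ we have
\begin{equation}\label{eq:obsq}
 \norm{S_Tx}_q\le\euler^{c_1L}\norm{CS_{(\cdot)}x}_{L_{\tilde r}((0,T);Y_q)} .
\end{equation}
\end{theorem}

Our second theorem needs no condition on $K$. Let $\omega_{p,r}\in[-\infty,\infty)$ be the infimum of all $\omega\in\R$ for which there are $T>1$ and $D>0$ with
\begin{equation}\label{eq:weak}
 \forall x\in X_p\colon\quad\norm{S_Tx}_p\le D\norm{CS_{(\cdot)}x}_{L_r((1,T);Y_p)}+\euler^{\omega T}\norm x_p .
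\end{equation}

\begin{theorem}\label{thm:rate}
Let the system \eqref{eq:system} be $K$-localized for some $K$. Then $\omega_{q,\tilde r}\le\omega_{p,r}$ for all $p,r\in[1,\infty)$ and $q,\tilde r\in[1,\infty]$. In particular, $\omega_{p,r}$ is independent of $p,r\in[1,\infty)$.
\end{theorem}

\begin{remark}\label{rem:main}
\begin{enumerate}[label=(\alph*),wide,labelindent=\parindent,parsep=0cm]
\item\label{rem:beta} By \eqref{eq:Levinson} and dominated convergence, an $L$ as in \eqref{eq:L} exists for every $T$. If $K(t)=\exp(k_0t^{-\beta})$, the integral in \eqref{eq:L} is at most $\beta(k_0/L)^{1/\beta}$, and we can take $L=O(T^{-\beta})$. Thus the exponent $\beta$ is independent of $p$. We do not claim this for the constant $k_0$.
\item The decay in \eqref{eq:pointwise} has the same exponent $s$ as the kernel of the semigroup. This is the feature of a Wiener lemma. Consequently, the estimate passes to other function spaces in which the kernel $h$ acts boundedly, such as Orlicz, Lorentz and uniformly local spaces on $\R^d$. For Gaussian kernels $s$ is arbitrary, and all polynomial weights are allowed.
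\item The value $p=\infty$ has to be excluded in \eqref{eq:obs}. Indeed, the heat equation is trivially observable in $L_\infty(\R^d)$ from an open dense set of finite measure, and such a set is not thick.
\item Estimates of the type \eqref{eq:weak} are dual to open-loop stabilizability \cite{TWX20,EGST24}. For $C=0$ the number $\omega_{p,r}$ is the growth bound in $X_p$. So Theorem~\ref{thm:rate} extends the $p$-independence of the growth bound, known from \cite{HV86,Are94} and the Wiener lemmas, to control systems.
\item Time invariance plays no role below. The proof of Theorem~\ref{thm:main} applies to evolution families and time-dependent $C$, if the assumptions hold uniformly with respect to the initial time.
\item Several ingredients are borrowed. Localization by commutators goes back to Sj\"ostrand \cite{Sjo95}. The doubling recursion in Lemma~\ref{lem:product} is a variant of arguments in \cite{Bar87,Sun05,GK14}. The iteration over shrinking time intervals comes from \cite{LR95,Mil10}, and it is used in \cite{AEWZ14,WZ17} to weaken the norm of the observation. Condition \eqref{eq:Levinson} is named after its role in complex analysis \cite{Lev40}.
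\end{enumerate}
\end{remark}

In the rest of this section, $c\ge1$ denotes constants which depend only on $c_0,d,s,p,r$. For $R\ge1$ let $h_R=(1+\varrho/R)^{-s}$. For $\pi\in\{\mu,\nu\}$ we have
\begin{equation}\label{eq:conv}
 \int h_R(z,y)\drm\pi(y)\le cR^d,\qquad\int h_R(z,v)h_R(v,y)\drm\pi(v)\le cR^dh_R(z,y).
\end{equation}
The first bound follows from \eqref{eq:growth} by a dyadic decomposition. It implies the second, since $\varrho(z,v)$ or $\varrho(v,y)$ is at least $\varrho(z,y)/2$. By Schur's test, the kernel $h$ defines bounded operators between the $L_q$-spaces of $\mu$ and $\nu$, with norm at most $c$.

\begin{lemma}\label{lem:weight}
Let $p,r\in[1,\infty)$, $R\ge1$, $z_0\in Z$ and $w=h_R(z_0,\cdot)^{1/p}$. Put $\alpha=\min\{s-d,1\}/2$ and $m=\max\{p,r\}$.
\begin{enumerate}[(a)]
\item For every integral operator $B$ from $X_\infty$ to $X_\infty$ or $Y_\infty$, and every $x\in X_\infty$,
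\[
 \norm{wBx-B(wx)}_p\le c\norm B_*R^{-\alpha}\norm{wx}_p .
\]
\item For $x\in X_\infty$ we have $\cH\abs x(z_0)\le c\norm{wx}_p$ and $\norm{wx}_p\le cR^d\norm x_\infty$.
\item For $0<a<b$, $\eta>0$ and $x\in X_\infty$,
\[
 \norm{wCS_{(\cdot)}x}_{L_r((a,b);Y_p)}\le c(1+b)R^{d+s}\Bigl(\eta^{1-m}\cO_{a,b}x(z_0)+\eta\sup_{a<t<b}\norm{CS_tx}_\infty\Bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\norm B_*=1$. The commutator is pointwise bounded by
\[
 \int h(z,y)\abs{w(z)-w(y)}\,\abs{x(y)}\drm\mu(y).
\]
If $\varrho(z,y)\le R$, then $\abs{w(z)-w(y)}\le c(\varrho(z,y)/R)^\alpha w(y)$. Since $s-\alpha>d$, Schur's test bounds this part as required.

If $\varrho(z,y)>R$, then $h\le k:=2^sR^{-s}h_R$, and we use $\abs{w(z)-w(y)}\le w(z)+w(y)$. By \eqref{eq:conv} the row and column integrals of $k$ are at most $cR^{d-s}$. Hence the term with $w(y)$ is bounded by $cR^{d-s}\norm{wx}_p$. For the term with $w(z)$, H\"older's inequality and \eqref{eq:conv} give
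\begin{align*}
 \int w(z)^p\Bigl(\int k(z,y)\abs{x(y)}\drm\mu(y)\Bigr)^p\drm\pi(z)
 &\le(cR^{d-s})^{p-1}\iint w(z)^pk(z,y)\abs{x(y)}^p\drm\pi(z)\drm\mu(y)\\
 &\le(cR^{d-s})^p\norm{wx}_p^p .
\end{align*}

(b) Use H\"older's inequality, $h(z_0,\cdot)\le w^p$ and \eqref{eq:conv}.

(c) Let $y(t)=CS_tx$. By H\"older's inequality in space and time, the left-hand side is at most $c(1+b)R^d(\int_a^b\int w^p\abs y^m\drm\nu\drm t)^{1/m}$. Now use $w^p\le R^sh(z_0,\cdot)$ and the inequality $u^{1/m}v^{1-1/m}\le\eta^{1-m}u+\eta v$ for $u,v\ge0$.
\end{proof}

Let $\gamma=\log_2(1+d/s)$. It is essential that $\gamma<1$. Kernels are composed with respect to $\mu$.

\begin{lemma}\label{lem:product}
Let $0<\epsilon\le J$ and let $n$ be a power of two. Let $k_1,\dots,k_n$ be Borel kernels with $0\le k_j\le Jh$ and $\int k_j(z,y)\drm\mu(y)\le\epsilon$ for all $z$. Then
\[
 k_n\circ\dots\circ k_1\le\epsilon^n(cJ/\epsilon)^{(1+s/d)n^\gamma}h .
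\]
\end{lemma}
\begin{proof}
We may assume $\epsilon=1$. Every product $k$ of such kernels has row integrals at most $1$ and satisfies $k\le J$. Suppose that all products of length $n$ are bounded by $J_nh$, where $J_n\ge J$. With $R=(J_n/J)^{1/s}$ we have $\min\{J,J_nh\}\le2^sJh_R$. By \eqref{eq:conv}, the column integrals of these products are therefore at most $cJJ_n^{d/s}$.

Let $k,k'$ be two products of length $n$. In $\int k(z,v)k'(v,y)\drm\mu(v)$, the region $\varrho(z,v)\ge\varrho(z,y)/2$ contributes at most $2^sJ_nh(z,y)\cdot cJJ_n^{d/s}$. In the remaining region $\varrho(v,y)\ge\varrho(z,y)/2$, so it contributes at most $2^sJ_nh(z,y)$. Hence we can take $J_1=J$ and $J_{2n}=cJJ_n^{1+d/s}$. With $P=(cJ)^{s/d}$ this reads $PJ_{2n}=(PJ_n)^{1+d/s}$, and thus $J_n\le(PJ)^{n^\gamma}$.
\end{proof}

The following lemma turns an error term in the supremum norm into a local one. Inequalities between functions are understood $\mu$-almost everywhere.

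\begin{lemma}\label{lem:improve}
Let $0<\delta<\tau$, $D,M\ge1$ and $0<\epsilon\le D$. Assume that $\norm{S_\tau}_*\le M$, that $\tau\norm{CS_t}_*\le M$ for $t\in[\delta,\tau]$, and that
\begin{equation}\label{eq:superror}
 \forall x\in X_\infty\colon\quad\abs{S_\tau x}\le D\,\cO_{\delta,\tau}x+\epsilon\norm x_\infty .
\end{equation}
Then, for every power of two $n$ and all $x\in X_\infty$,
\[
 \abs{S_{n\tau}x}\le(cDM)^n\cO_{\delta,n\tau}x+\epsilon^n(cDM/\epsilon)^{(1+s/d)n^\gamma}\cH\abs x .
\]
\end{lemma}
\begin{proof}
Let $f=\abs x$ and $\lambda\ge0$. Write $x=x'+x''$ with $\abs{x'}\le\lambda$ and $\abs{x''}=(f-\lambda)_+$. By the kernel bounds and \eqref{eq:conv},
\[
 \abs{S_\tau x''}+D\,\cO_{\delta,\tau}x''\le J\cH\abs{x''},\qquad J:=cDM .
\]
Applying \eqref{eq:superror} to $x'$, we obtain
\begin{equation}\label{eq:truncated}
 \abs{S_\tau x}\le D\,\cO_{\delta,\tau}x+\epsilon\lambda+J\cH(f-\lambda)_+ .
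\end{equation}
The right-hand side is continuous in $\lambda$, so the exceptional null set can be chosen independently of $\lambda$.

For $z\in Z$ consider the finite measure $\pi_z=Jh(z,\cdot)\mu$, and let $\lambda(z)$ be the least $\lambda\ge0$ with $\pi_z(f>\lambda)\le\epsilon$. If $\lambda(z)=0$, put $\vartheta(z)=0$. Otherwise $\pi_z(f\ge\lambda(z))\ge\epsilon$, and we let $\vartheta(z)$ be the least number in $[0,1]$ with
\[
 \pi_z(f>\lambda(z))+\vartheta(z)\,\pi_z(f=\lambda(z))=\epsilon .
\]
Both functions are measurable. The kernel
\[
 k(z,y)=Jh(z,y)\bigl(\1_{\{f(y)>\lambda(z)\}}+\vartheta(z)\1_{\{f(y)=\lambda(z)\}}\bigr)
\]
satisfies the assumptions of Lemma~\ref{lem:product}. Moreover, $\int k(z,y)f(y)\drm\mu(y)$ equals the sum of the last two terms of \eqref{eq:truncated} for $\lambda=\lambda(z)$.

We apply this with $S_{(j-1)\tau}x$ in place of $x$, for $j=1,\dots,n$. This gives kernels $k_j$ as in Lemma~\ref{lem:product} with
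\[
 \abs{S_{j\tau}x}\le D\,\cO_{(j-1)\tau+\delta,j\tau}x+k_j\abs{S_{(j-1)\tau}x}.
\]
By \eqref{eq:conv} we have $k_j\cO_{a,b}x\le cJ\cO_{a,b}x$. Inserting the $n$ inequalities into each other and using Lemma~\ref{lem:product} for the last term proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that there are $a,b\ge1$ and $N\in\N$, depending only on $c_0,d,s,p,r$, such that
\begin{equation}\label{eq:onestep}
 \abs{S_{N\delta}x}\le R^b\,\cO_{\delta,N\delta}x+R^{-1}\cH\abs x
\end{equation}
whenever $0<\delta\le1/N$, $R\ge K(\delta)^a$ and $x\in X_\infty$.

Abbreviate $K=K(\delta)$ and fix $n_1\in\N$ with $n_1\alpha/2\ge d+3$. Since $K\ge\euler$, we can choose $a$ so large that $cK^2\le R^{\alpha/2}$ holds for each of the finitely many constants $c$ below. Let $z_0\in Z$ and let $w$ be as in Lemma~\ref{lem:weight}. We apply \eqref{eq:obs} with $T=\delta$ to $S_\delta(wx)$. Then we commute $w$ with $S_{2\delta}$ and with $CS_t$, $\delta\le t\le2\delta$, by Lemma~\ref{lem:weight}(a). The total error is at most $cK^2R^{-\alpha}\norm{wx}_p$, so
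\[
 \norm{wS_{2\delta}x}_p\le K\norm{wCS_{(\cdot)}x}_{L_r((\delta,2\delta);Y_p)}+R^{-\alpha/2}\norm{wx}_p .
\]
Iterating this $n_1$ times and using Lemma~\ref{lem:weight}(b), we get
\[
 \norm{wS_{2n_1\delta}x}_p\le n_1K\norm{wCS_{(\cdot)}x}_{L_r((\delta,2n_1\delta);Y_p)}+cR^{-3}\norm x_\infty .
\]
Let $\tau=(2n_1+1)\delta$. We have $\abs{S_\tau x}\le K\cH\abs{S_{2n_1\delta}x}$, and $\norm{CS_tx}_\infty\le cK\norm x_\infty$ for $t\in[\delta,1]$. Hence parts (b) and (c) of Lemma~\ref{lem:weight} yield, for almost all $z_0$,
\[
 \abs{S_\tau x(z_0)}\le R^{d+s+2}\bigl(\eta^{1-m}\cO_{\delta,\tau}x(z_0)+\eta\norm x_\infty\bigr)+R^{-2}\norm x_\infty .
\]
The choice $\eta=R^{-(d+s+4)}$ gives \eqref{eq:superror} with $\epsilon=1/R$ and $D=R^{b_1}$, where $b_1=m(d+s+4)$. As $\gamma<1$, there is a power of two $n_2$ with
\[
 n_2-(b_1+2)(1+s/d)n_2^\gamma\ge1 .
\]
Lemma~\ref{lem:improve} with $M=K$ and $n=n_2$ now proves \eqref{eq:onestep}, with $N=(2n_1+1)n_2$ and $b=(b_1+1)n_2$.

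Next we remove the last term in \eqref{eq:onestep}. Let $\kappa=1+1/(2b)$, let $\Lambda\ge\kappa aL$, and put for $j\in\N_0$
\[
 R_j=\exp(\Lambda\kappa^j),\qquad\delta_j=\abs{\{t\in(0,1]:K(t)^a>R_j\}}+\frac{2^{-j}T}{8N}.
\]
For each $t$, the number of $j$ with $K(t)^a>R_j$ is at most $\log_+(L^{-1}\log K(t))/\log\kappa$. If $c_1\ge4N/\log\kappa$, then \eqref{eq:L} implies $N\sum_j\delta_j\le T/2$. Since $K$ is nonincreasing, we also have $K(\delta_j)^a\le R_j$. Define $t_0=T$ and $t_{j+1}=t_j-N\delta_j\ge T/2$. For $x\in X_\infty$, inequality \eqref{eq:onestep} gives
\[
 \abs{S_{t_j}x}\le R_j^b\,\cO_{t_{j+1},t_j}x+R_j^{-1}\cH\abs{S_{t_{j+1}}x}.
\]
By \eqref{eq:conv} there is a constant $c_2\ge1$ with $\cH1\le c_2$ and $\cH\cO_{t',t''}x\le c_2\cO_{t',t''}x$. Therefore, for all $n\in\N$,
\[
 \abs{S_Tx}\le\sum_{j=0}^{n-1}\frac{c_2^jR_j^b}{R_0\cdots R_{j-1}}\,\cO_{t_{j+1},t_j}x+\frac{c_2^n}{R_0\cdots R_{n-1}}\norm{S_{t_n}x}_\infty .
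\]
The last term tends to zero, because $\norm{S_{t_n}x}_\infty\le cK(T/2)\norm x_\infty$. Furthermore, $\sum_{i<j}\kappa^i=2b(\kappa^j-1)$ and $\kappa^j\ge j/(2b)$. Hence, if $\Lambda\ge2\log c_2$,
\[
 \frac{c_2^jR_j^b}{R_0\cdots R_{j-1}}=c_2^j\exp\bigl(2b\Lambda-b\Lambda\kappa^j\bigr)\le\euler^{2b\Lambda}.
\]
With $\Lambda=(\kappa a+2\log c_2)L$ we obtain \eqref{eq:pointwise} for bounded $x$. The general case follows by truncation and dominated convergence. Finally, Schur's test and H\"older's inequality in time give \eqref{eq:obsq}, after enlarging $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By \eqref{eq:conv} and the semigroup property, $\norm{S_t}_*$ and $\norm{CS_t}_*$ are bounded on compact subsets of $(0,\infty)$. Assume \eqref{eq:weak}, and let $\omega<\omega_1<\omega_2<\omega_3$. We apply \eqref{eq:weak} to $wx$, where $x\in X_\infty$. By Lemma~\ref{lem:weight}(a) we can fix $R$, independently of $z_0$ and $x$, such that
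\[
 \norm{wS_Tx}_p\le D\norm{wCS_{(\cdot)}x}_{L_r((1,T);Y_p)}+\euler^{\omega_1T}\norm{wx}_p .
\]
Iterate this $n_1$ times, put $\tau=n_1T+1$, and use parts (b) and (c) of Lemma~\ref{lem:weight} as in the previous proof, with $\eta$ small. We obtain
\[
 \abs{S_\tau x}\le D'\cO_{1,\tau}x+cK(1)R^d\euler^{\omega_1n_1T}\norm x_\infty ,
\]
where only $D'$ depends on $n_1$. For large $n_1$ this is \eqref{eq:superror} with $\delta=1$ and $\epsilon=\euler^{\omega_2\tau}$. Since $\gamma<1$, Lemma~\ref{lem:improve} and Schur's test show for large $n$ that
\[
 \norm{S_{n\tau}x}_q\le D''\int_1^{n\tau}\norm{CS_tx}_q\drm t+\euler^{\omega_3n\tau}\norm x_q .
\]
By density this extends from $X_q\cap X_\infty$ to $X_q$. Thus $\omega_{q,\tilde r}\le\omega_3$, and we let $\omega_3\downarrow\omega$.
\end{proof}

\section{Sharpness of the assumptions}\label{sec:sharp}
In this section we show that Theorem~\ref{thm:main} fails without \eqref{eq:Levinson}, and that it fails on spaces of exponential growth. The first example lives on $Z=\N$ with counting measures, and $F$ and $\tilde F$ are Hilbert spaces.

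\begin{theorem}\label{thm:sharp}
Let $K\colon(0,1]\to[\euler,\infty)$ be continuous. Assume that $t\mapsto t\log K(t)$ is nonincreasing and that $\int_0^1\log\log K(t)\drm t=\infty$. Then there are a contraction semigroup $(S_t)$ acting separately on each site of $\N$, and a bounded operator $C$ coupling only neighbouring sites, with the following properties.
\begin{enumerate}[(a)]
\item The semigroup is strongly continuous and self-adjoint in $X_2$, and $\norm{S_t}_*+\norm{CS_t}_*$ is bounded for every $s$.
\item Estimate \eqref{eq:obs} holds for $p=r=2$ with cost $10K(T)$.
\item For $q\in[1,\infty]\setminus\{2\}$ there is no final state observability estimate in $X_q$, for any $T>0$ and any $r\in[1,\infty]$.
\end{enumerate}
\end{theorem}

The construction combines two ingredients. One is a family of difference operators whose lower bounds in $\ell_2$ and $\ell_q$ differ. The other is a sequence of eigenvalues with $\sum_j1/\lambda_j=\infty$. In this way the failure of Levinson's condition enters as M\"untz's condition.

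\begin{lemma}\label{lem:D}
Let $M\in\N$. For each of the ranges $q\in[1,2)$ and $q\in(2,\infty]$ there are $\varphi\in\C^M\setminus\{0\}$ and operators $D_R\colon\C^M\to(\C^2)^M$, $R\in\N$, $2R\le M$, with the following properties. They couple only neighbouring sites, their coefficients are bounded by $2$, and for all $v\in\C^M$ and all $q$ in the range,
\[
 \norm v_2\le7R^{3/2}\norm{D_Rv}_2,\qquad\norm{D_R\varphi}_q\le2R^{-3/2-\abs{1/q-1/2}}\norm\varphi_q .
\]
\end{lemma}
\begin{proof}
In both cases the first component of $D_Rv(z)$ is set to zero for $z=M$. For $q<2$ take $\varphi=1$ and
\[
 D_Rv(z)=\bigl(v(z+1)-v(z),\ R^{-1}\1_{\{z\equiv1\bmod R\}}v(z)\bigr).
\]
The Cauchy--Schwarz inequality on consecutive segments of length $R$ gives $\norm v_2\le(R+R^{3/2})\norm{D_Rv}_2$. There are at most $2M/R$ such segments, so $\norm{D_R\varphi}_q\le2R^{-1-1/q}\norm\varphi_q$.

For $q>2$ take $\varphi(z)=1/z$ and
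\[
 D_Rv(z)=\Bigl(\frac{(z+1)v(z+1)-zv(z)}z,\ R^{-1}\1_{\{z\ge R\}}v(z)\Bigr).
\]
Then $\norm{D_R\varphi}_q\le2R^{-2+1/q}$ and $\norm\varphi_q\ge1$. Let $\norm{D_Rv}_2=1$. Then $\norm{\1_{\{z\ge R\}}v}_2\le R$, so there is $y\in[R,2R)$ with $\abs{v(y)}\le R^{1/2}$. For $z<R$ it follows that
\[
 z\abs{v(z)}\le y\abs{v(y)}+\Bigl(\sum_{l<2R}l^2\Bigr)^{1/2}\le4R^{3/2}.
\]
Hence $\norm v_2\le7R^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The system is a direct sum of blocks, which occupy disjoint intervals covering $\N$. There is one block for each $n\in\N$ and each of the two ranges in Lemma~\ref{lem:D}. We fix such a pair.

Let $u=\frac12\log K$ and $b=2n+6+u(1)$. The function $u$ is strictly decreasing and unbounded, so we can define $\delta_j\in(0,1]$ and $\lambda_j$, $j\in\N$, by
\[
 u(\delta_j)=bj,\qquad\lambda_j=2bj/\delta_j .
\]
Then $\delta_j$ is decreasing and $j\delta_j$ is nondecreasing. Therefore
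\begin{equation}\label{eq:lambda}
 \frac il\le\frac{\lambda_i}{\lambda_l}\le\Bigl(\frac il\Bigr)^2\quad(l\le i),\qquad\euler^{bj-\lambda_jT/2}\le K(T)^{1/2}\quad(T\in(0,1]).
\end{equation}
For the last bound, distinguish the cases $T\ge\delta_j$ and $T<\delta_j$. Moreover,
\[
 \sum_j\frac{\delta_j}j=\int_0^1\sum_{j\le u(t)/b}\frac1j\drm t=\infty .
\]
Hence there is $J$ with $\sum_{j\le J}1/\lambda_j\ge n$. Let $R_j=2^{nj}$. The block consists of $M=2R_J$ sites.

We take $F=\ell_2(\N)$ and $\tilde F=\ell_2(\N;\C^2)$. On the block, a state is a sequence $x=(x_i)$ with $x_i\in\C^M$. For $i>J$ we set $(S_tx)_i=x_i$ and $(Cx)_i=(x_i,0)$. These coordinates are trivially observable and are ignored from now on. For $i,j\le J$ define
\[
 (S_tx)_i=\euler^{-\lambda_it}x_i,\qquad(Cx)_j=4^jR_j^{3/2}D_{R_j}\xi_j(x),
\]
where
\[
 \xi_j(x)=\sum_{i=1}^JP_j(\lambda_i)\euler^{-bi}x_i,\qquad P_j(\lambda)=\prod_{l<j}\Bigl(1-\frac\lambda{\lambda_l}\Bigr).
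\]

(a) We have $P_j(\lambda_i)=0$ for $i<j$. For $i\ge j$, \eqref{eq:lambda} gives $\abs{P_j(\lambda_i)}\le(i^i/i!)^2\le\euler^{2i}$. By the choice of $b$, it follows that $4^jR_j^{3/2}\abs{P_j(\lambda_i)}\euler^{-bi}\le\euler^{-i}$ for $j\le i$. So $C$ is bounded, uniformly over all blocks. The other assertions are clear.

(b) Expand the Lagrange polynomial of the node $\lambda_i$ in the Newton basis $P_1,\dots,P_J$. The formula for divided differences gives $\euler^{-bi}x_i=\sum_{j\ge i}\beta_{ij}\xi_j(x)$, where by \eqref{eq:lambda}
\[
 \abs{\beta_{ij}}=\frac{\lambda_i}{\lambda_j}\prod_{l\le j,\,l\ne i}\Bigl\lvert1-\frac{\lambda_i}{\lambda_l}\Bigr\rvert^{-1}\le\prod_{l\le j,\,l\ne i}\frac l{\abs{l-i}}=\binom ji .
\]
Together with Lemma~\ref{lem:D} this yields
\[
 \sum_i\euler^{-bi}\norm{x_i}_2\le\sum_j2^j\norm{\xi_j(x)}_2\le7\sum_j2^{-j}\norm{(Cx)_j}_2\le7\norm{Cx}_2 .
\]
We apply this to $S_tx$ with $t\le T/2$. By \eqref{eq:lambda} we obtain $\norm{S_Tx}_2\le7K(T)^{1/2}\norm{CS_tx}_2$. Now square, integrate over $t\in(0,T/2)$, and sum over the blocks. Since $K(T)\ge\euler^{1/T}\ge1/T$, this proves (b).

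(c) Fix $q\ne2$ and $T>0$, and consider the blocks of the corresponding range. The map $x\mapsto(\xi_j(x))_j$ is invertible, so there is $x$ with $\xi_j(x)=\varphi$ for all $j\le J$. From $-\lambda P_j=\lambda_j(P_{j+1}-P_j)$ we see that $\xi_j(S_tx)=\theta_j(t)\varphi$, where
\[
 \dot\theta_j=\lambda_j(\theta_{j+1}-\theta_j),\qquad\theta_j(0)=1\quad(j\le J),\qquad\theta_{J+1}=0 .
\]
Thus $\theta_j(t)$ is the probability that a sum of independent exponential random variables with rates $\lambda_j,\dots,\lambda_J$ exceeds $t$. In particular, $0\le\theta_j\le1$. For $j=1$ this sum has mean at least $n$ and variance at most $\sum_l l^{-2}\le2$. By Chebyshev's inequality, $\theta_1(T)\ge1/2$ if $n\ge T+2$. Since $\abs{\xi_1(S_Tx)}\le\abs{S_Tx}$ at each site, we get $\norm{S_Tx}_q\ge\norm\varphi_q/2$.

On the other hand, Lemma~\ref{lem:D} shows for all $t\ge0$ that
\[
 \norm{CS_tx}_q\le2\norm\varphi_q\sum_{j\ge1}\bigl(4\cdot2^{-n\abs{1/q-1/2}}\bigr)^j .
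\]
The sum tends to zero as $n\to\infty$, which proves (c).
\end{proof}

\begin{example}
The growth condition \eqref{eq:growth} cannot be omitted either. Let $S_t=\euler^{t\Delta}$ on the hyperbolic plane, let $\sigma\in(0,1/2)$, and let $C=\Delta+\sigma(1-\sigma)$. The kernels of $S_t$ and $CS_t$ have Gaussian decay. Since $-\Delta\ge1/4$ in $L_2$, we have $\norm{Cx}_2\ge(1/2-\sigma)^2\norm x_2$. So the system is observable in $L_2$ with cost $O(T^{-1/2})$. However, the radial solution of $Cx=0$ decays like $\euler^{-\sigma\varrho}$ and belongs to $L_q$ for $q>1/\sigma$. For such $q$ the system is not observable in any time.
\end{example}

\begin{remark}
The observation operators in this section are not restrictions to a set. We do not know whether \eqref{eq:Levinson} can be dropped for the scalar heat equation with $C=\1_E$.
\end{remark}

\section{Sharp geometric conditions for observability of Schr\"odinger operators in \texorpdfstring{$L_p$}{Lp}}\label{sec:geometric}
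Let $\Omega\subset\R^d$ be open and let $A\ge0$ be self-adjoint in $L_2(\Omega)$. We assume that $\euler^{-tA}$ has a kernel $k_t$ such that, for some $c>0$,
\begin{equation}\label{eq:Gauss}
 \abs{k_t(z,y)}\le ct^{-d/2}\exp\Bigl(-\frac{\abs{z-y}^2}{ct}\Bigr)\qquad(t>0).
\end{equation}
This holds on every open set for the Dirichlet realization of $-\operatorname{div}g\nabla+V$, if $g$ is real symmetric, bounded, measurable and uniformly elliptic, and $0\le V\in L_{1,\mathrm{loc}}$. It also holds for magnetic Laplacians; see \cite{Ouh05}. For $\sigma\in(0,1]$ and a measurable set $E\subset\Omega$ we consider $S_t=\euler^{-tA^\sigma}$ and the estimate
\begin{equation}\label{eq:obsE}
 \forall x\in L_p(\Omega)\colon\quad\norm{S_Tx}_{L_p(\Omega)}\le C_{\mathrm{obs}}\norm{S_{(\cdot)}x}_{L_r((0,T);L_p(E))}.
\end{equation}
Our first application makes no assumption on the geometry of $\Omega$ or $E$.

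\begin{theorem}\label{thm:heat}
Let $\beta>0$. Assume that for one pair $p,r\in[1,\infty)$, estimate \eqref{eq:obsE} holds for all $T\in(0,1]$ with $C_{\mathrm{obs}}=\exp(O(T^{-\beta}))$. Then the same is true for all $p,r\in[1,\infty]$. Moreover, there is $k_0>0$ such that for all $T\in(0,1]$, all $x\in L_p(\Omega)$, $p\in[1,\infty]$, and almost all $z\in\Omega$,
\[
 \abs{S_Tx(z)}\le\euler^{k_0T^{-\beta}}\int_{T/2}^T\int_E\frac{\abs{S_tx(y)}}{(1+\abs{z-y})^{s}}\drm y\drm t .
\]
Here $s=d+2\sigma$ if $\sigma<1$, and any fixed $s>d$ is allowed if $\sigma=1$.
\end{theorem}

\begin{definition}
A measurable set $E\subset\R^d$ is \emph{thick} if there are $\rho,\ell>0$ such that $\abs{E\cap Q}\ge\rho\abs Q$ for every cube $Q=z+(0,\ell)^d$, $z\in\R^d$.
\end{definition}

\begin{theorem}\label{thm:thick}
Let $A=-\operatorname{div}g\nabla+V$ on $\R^d$, where $g$ is real symmetric, bounded, Lipschitz continuous and uniformly elliptic, and $0\le V\in L_\infty(\R^d)$. Let $\sigma\in(1/2,1]$, $p\in[1,\infty)$, $r\in[1,\infty]$ and $T>0$. Then \eqref{eq:obsE} holds with some $C_{\mathrm{obs}}$ if and only if $E$ is thick. If $E$ is thick, then all conclusions of Theorem~\ref{thm:heat} hold with $\beta=1/(2\sigma-1)$.
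\end{theorem}

For $\sigma=1$ the sign condition on $V$ can be removed by adding a constant. The case $p=r=2$ is known, and it is our input. It rests on the following result of Le Balc'h and Martin \cite[Section~2]{LM24}, which extends \cite{BM21}.

\begin{theorem}[\cite{LM24}]\label{thm:LM}
Let $A$ be as in Theorem~\ref{thm:thick} and let $E$ be thick. Then there is $c>0$ such that for all $\lambda>0$ and all $x$ in the range of $\1_{[0,\lambda]}(A)$,
\[
 \norm x_{L_2(\R^d)}\le c\,\euler^{c\sqrt\lambda}\norm x_{L_2(E)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
By \eqref{eq:Gauss} and subordination, the kernel of $S_t$ is dominated by a multiple of the kernel of $\exp(-t(-c\Delta)^\sigma)$. By \cite{BG60} it is therefore bounded by
\begin{equation}\label{eq:stable}
 c\,t\,\bigl(t^{1/(2\sigma)}+\abs{z-y}\bigr)^{-d-2\sigma}.
\end{equation}
For $t\le1$ this gives $\norm{S_t}_*\le ct^{-d/(2\sigma)}$ with $s=d+2\sigma$. If $\sigma=1$, then \eqref{eq:Gauss} gives the same bound for every $s$. Take $Z=\Omega$, let $\mu$ be Lebesgue measure, and let $\nu=\1_E\mu$. The assumptions of Theorem~\ref{thm:main} hold with $K(t)=\exp(k_1t^{-\beta})$ for large $k_1$. The claim follows from Remark~\ref{rem:main}\ref{rem:beta}.
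\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
Let $E$ be thick and $P_\lambda=\1_{[0,\lambda]}(A)$. Theorem~\ref{thm:LM} is an uncertainty relation with exponent $\gamma_1=1/2$. The spectral theorem gives the dissipation estimate $\norm{(1-P_\lambda)S_t}_{L_2\to L_2}\le\euler^{-t\lambda^\sigma}$, with exponents $\gamma_2=\sigma>\gamma_1$ and $\gamma_3=1$. By \cite[Theorem~2.1]{GST20}, these two estimates imply \eqref{eq:obsE} for $p=r=2$ with $C_{\mathrm{obs}}=\exp(O(T^{-\beta}))$, where $\beta=\gamma_1\gamma_3/(\gamma_2-\gamma_1)=1/(2\sigma-1)$. Now Theorem~\ref{thm:heat} applies. Times $T>1$ follow from the semigroup property.

For the converse we translate a test function, as in \cite{EV18,GST20}. Let $\phi\in C_{\mathrm c}^\infty(\R^d)$ with $\norm\phi_2=1$, and put $\phi_z=\phi(\cdot-z)$. The quadratic form of $A$ at $\phi_z$ is bounded uniformly in $z$, and $\lambda\mapsto\exp(-T\lambda^\sigma)$ is convex. By Jensen's inequality, $\inf_z\langle S_T\phi_z,\phi_z\rangle>0$, and hence $\inf_z\norm{S_T\phi_z}_p>0$. By \eqref{eq:stable} we have $\abs{S_t\phi_z(y)}\le c(1+\abs{y-z})^{-d-2\sigma}$, uniformly in $t\in(0,T]$ and $z$. Thus \eqref{eq:obsE} implies
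\[
 \inf_{z\in\R^d}\int_E(1+\abs{y-z})^{-(d+2\sigma)p}\drm y>0 .
\]
The integral over the complement of a large cube centred at $z$ is uniformly small. So $E$ is thick.
\end{proof}

\section{Null-controllability and control costs}\label{sec:control}
We return to the setting of Section~\ref{sec:abstract}, now with $F=\tilde F=\C$. A prime denotes the integral operator with transposed kernel. The control system dual to \eqref{eq:system} has the final state
\begin{equation}\label{eq:Duhamel}
 x(T)=S_T'x_0+\int_0^T(CS_{T-t})'u(t)\drm t .
\end{equation}
For $C=\1_E$ this is Duhamel's formula for $\dot x=-A'x+\1_Eu$.

In a Hilbert space, an observability estimate yields a control which depends linearly on $x_0$. One extends the map $CS_{(\cdot)}x\mapsto S_Tx$ by means of an orthogonal projection and takes the adjoint. In $L_p$ no such projection is available in general, and the existence of an extension is assumed in \cite[Section~4]{GST20}. The pointwise estimate provides one, with the cost from Theorem~\ref{thm:main}.

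\begin{theorem}\label{thm:control}
Under the assumptions of Theorem~\ref{thm:main}, let $T\in(0,1]$ and let $L$ satisfy \eqref{eq:L}. Then there is a measurable function $G$ on $(0,T)\times Z\times Z$ which vanishes for $t>T/2$, satisfies $\abs{G(t,y,z)}\le\euler^{c_1L}h(y,z)$, and has the following property. For every Banach space $W$, every $q\in[1,\infty]$ and every $x_0\in L_q(\mu;W)$, the control
\[
 u(t,y)=\int G(t,y,z)x_0(z)\drm\mu(z)
\]
gives $x(T)=0$ in \eqref{eq:Duhamel}, and
\[
 \norm u_{L_\infty((0,T);L_q(\nu;W))}\le c\,\euler^{c_1L}\norm{x_0}_{L_q(\mu;W)}.
\]
\end{theorem}
\begin{proof}
Let $I=(T/2,T)$ and $\mathcal V=L_1(I\times Z,\mathrm dt\otimes\nu)$. For $v\in\mathcal V$ define $\Phi(v)\in L_\infty(\mu;\R)$ by
\[
 \Phi(v)(z)=\euler^{c_1L}\int_I\int h(z,y)\abs{v(t,y)}\drm\nu(y)\drm t .
\]
The map $\Phi$ is sublinear. By \eqref{eq:pointwise}, the rule $\Gamma_0(CS_{(\cdot)}x)=S_Tx$, $x\in L_1(\mu)$, defines a linear map on a subspace of $\mathcal V$, and $\abs{\Gamma_0v}\le\Phi(v)$.

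The Hahn--Banach--Kantorovich theorem \cite[Theorem~1.25]{AB06} states that a linear map into a Dedekind complete vector lattice which is dominated by a sublinear map has a linear extension with the same bound. Since $L_\infty(\mu;\R)$ is Dedekind complete, $\operatorname{Re}\Gamma_0$ has a real-linear extension $\Gamma_1\le\Phi$ to $\mathcal V$. Then $\Gamma v=\Gamma_1v-\mathrm i\,\Gamma_1(\mathrm iv)$ is complex-linear, extends $\Gamma_0$, and satisfies $\abs{\Gamma v}\le\Phi(v)$.

As a bounded operator from an $L_1$-space to an $L_\infty$-space over $\sigma$-finite measures, $\Gamma$ has a bounded kernel $\Gamma(z;t,y)$. Testing with indicator functions shows that $\abs{\Gamma(z;t,y)}\le\euler^{c_1L}h(z,y)$ almost everywhere. Let $\Gamma_t$ be the operator with kernel $\Gamma(\cdot\,;t,\cdot)$. We have
\[
 S_T=\int_I\Gamma_t\,CS_t\drm t
\]
on $L_1(\mu)$, and hence as an identity of kernels. All integrals converge absolutely by \eqref{eq:conv}. Transposing, we see that $G(t,y,z)=-\Gamma(z;T-t,y)$ for $t<T/2$, extended by zero, gives $x(T)=0$. The norm bound is Schur's test.
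\end{proof}

\begin{remark}
Consider the heat equation on an arbitrary open set as in Section~\ref{sec:geometric}, and suppose that it is null-controllable from $E$ in $L_2$ with cost $\exp(O(T^{-\beta}))$. By Hilbert space duality and Theorem~\ref{thm:control}, every bounded initial state can then be steered to zero by a bounded control on the same set $E$. Furthermore, for any prescribed power of the distance, compactly supported initial states have null-controls which decay at that rate. In both cases the cost remains $\exp(O(T^{-\beta}))$.
\end{remark}

\begin{thebibliography}{WWZZ19}
\small
\bibitem[AB06]{AB06} C.~D. Aliprantis and O.~Burkinshaw. \emph{Positive Operators}. Springer, 2006.
\bibitem[AEWZ14]{AEWZ14} J.~Apraiz, L.~Escauriaza, G.~Wang, and C.~Zhang. Observability inequalities and measurable sets. \emph{J. Eur. Math. Soc.}, 16, 2014.
\bibitem[Are94]{Are94} W.~Arendt. Gaussian estimates and interpolation of the spectrum in $L^p$. \emph{Differential Integral Equations}, 7, 1994.
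\bibitem[Bar87]{Bar87} B.~A. Barnes. The spectrum of integral operators on Lebesgue spaces. \emph{J. Operator Theory}, 18, 1987.
\bibitem[BG60]{BG60} R.~M. Blumenthal and R.~K. Getoor. Some theorems on stable processes. \emph{Trans. Amer. Math. Soc.}, 95, 1960.
\bibitem[BGST23a]{BGaST23} C.~Bombach, F.~Gabel, C.~Seifert, and M.~Tautenhahn. Observability for non-autonomous systems. \emph{SIAM J. Control Optim.}, 61, 2023.
\bibitem[BGST23b]{BGST23} C.~Bombach, D.~Gallaun, C.~Seifert, and M.~Tautenhahn. Observability and null-controllability for parabolic equations in $L_p$-spaces. \emph{Math. Control Relat. Fields}, 13, 2023.
\bibitem[BM21]{BM21} N.~Burq and I.~Moyano. Propagation of smallness and spectral estimates. Preprint, 2021.
\bibitem[BT24]{BT24} C.~Bombach and M.~Tautenhahn. A Logvinenko--Sereda theorem for vector-valued functions and application to control theory. arXiv:2401.09159.
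\bibitem[DWZ20]{DWZ20} Y.~Duan, L.~Wang, and C.~Zhang. Observability inequalities for the heat equation with bounded potentials on the whole space. \emph{SIAM J. Control Optim.}, 58, 2020.
\bibitem[EGST24]{EGST24} M.~Egidi, D.~Gallaun, C.~Seifert, and M.~Tautenhahn. Sufficient criteria for stabilization properties in Banach spaces. \emph{Integral Equations Operator Theory}, 96, 2024.
\bibitem[EV18]{EV18} M.~Egidi and I.~Veseli\'c. Sharp geometric condition for null-controllability of the heat equation on $\R^d$ and consistent estimates on the control cost. \emph{Arch. Math.}, 111, 2018.
\bibitem[FI96]{FI96} A.~V. Fursikov and O.~Y. Imanuvilov. \emph{Controllability of Evolution Equations}. Seoul National University, 1996.
\bibitem[GK14]{GK14} K.~Gr\"ochenig and A.~Klotz. Norm-controlled inversion in smooth Banach algebras, II. \emph{Math. Nachr.}, 287, 2014.
\bibitem[GMS22]{GMS22} D.~Gallaun, J.~Meichsner, and C.~Seifert. Final state observability in Banach spaces with applications to subordination and semigroups induced by L\'evy processes. arXiv:2202.05835.
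\bibitem[GST20]{GST20} D.~Gallaun, C.~Seifert, and M.~Tautenhahn. Sufficient criteria and sharp geometric conditions for observability in Banach spaces. \emph{SIAM J. Control Optim.}, 58, 2020. arXiv:1905.10285.
\bibitem[HV86]{HV86} R.~Hempel and J.~Voigt. The spectrum of a Schr\"odinger operator in $L_p(\R^\nu)$ is $p$-independent. \emph{Comm. Math. Phys.}, 104, 1986.
\bibitem[Jaf90]{Jaf90} S.~Jaffard. Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 7, 1990.
\bibitem[Lev40]{Lev40} N.~Levinson. \emph{Gap and Density Theorems}. American Mathematical Society, 1940.
\bibitem[LM24]{LM24} K.~Le Balc'h and J.~Martin. Quantitative propagation of smallness and spectral estimates for the Schr\"odinger operator. arXiv:2403.15299.
\bibitem[LR95]{LR95} G.~Lebeau and L.~Robbiano. Contr\^ole exact de l'\'equation de la chaleur. \emph{Comm. Partial Differential Equations}, 20, 1995.
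\bibitem[Mil10]{Mil10} L.~Miller. A direct Lebeau--Robbiano strategy for the observability of heat-like semigroups. \emph{Discrete Contin. Dyn. Syst. Ser. B}, 14, 2010.
\bibitem[\"OT26]{OT26} S.~\"Ozcan and M.~T\"aufer. Optimal spectral inequality for the higher-dimensional Landau operator. arXiv:2601.02093.
\bibitem[Ouh05]{Ouh05} E.~M. Ouhabaz. \emph{Analysis of Heat Equations on Domains}. Princeton University Press, 2005.
\bibitem[Sj\"o95]{Sjo95} J.~Sj\"ostrand. Wiener type algebras of pseudodifferential operators. \emph{S\'eminaire \'Equations aux D\'eriv\'ees Partielles, \'Ecole Polytechnique}, 1994--1995.
\bibitem[SS09]{SS09} C.~E. Shin and Q.~Sun. Stability of localized operators. \emph{J. Funct. Anal.}, 256, 2009.
\bibitem[Stu93]{Stu93} K.-T. Sturm. On the $L^p$-spectrum of uniformly elliptic operators on Riemannian manifolds. \emph{J. Funct. Anal.}, 118, 1993.
\bibitem[Sun05]{Sun05} Q.~Sun. Wiener's lemma for infinite matrices with polynomial off-diagonal decay. \emph{C. R. Math. Acad. Sci. Paris}, 340, 2005.
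\bibitem[Tes10]{Tes10} R.~Tessera. Left inverses of matrices with polynomial decay. \emph{J. Funct. Anal.}, 259, 2010.
\bibitem[TWX20]{TWX20} E.~Tr\'elat, G.~Wang, and Y.~Xu. Characterization by observability inequalities of controllability and stabilization properties. \emph{Pure Appl. Anal.}, 2, 2020.
\bibitem[WWZZ19]{WWZZ19} G.~Wang, M.~Wang, C.~Zhang, and Y.~Zhang. Observable set, observability, interpolation inequality and spectral inequality for the heat equation in $\R^n$. \emph{J. Math. Pures Appl.}, 126, 2019.
\bibitem[WZ17]{WZ17} G.~Wang and C.~Zhang. Observability inequalities from measurable sets for some abstract evolution equations. \emph{SIAM J. Control Optim.}, 55, 2017.
\bibitem[WZ26]{WZ26} M.~Wang and C.~Zhang. Observability from measurable sets for heat equations with bounded space-time potentials. arXiv:2611.16811.
\end{thebibliography}

\end{document}
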